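\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{On Mirror Symmetry for the Three-Form Couplings of\\
Calabi-Yau Fourfolds to All Instanton Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The couplings of the three-form zero-modes on a Calabi-Yau fourfold are governed by two
holomorphic matrices, one depending on the complex structure and one on the K\"ahler
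structure. A comparison of effective actions predicts their leading, linear behaviour. We
determine both matrices exactly, as functions of the toric moduli, for all smooth Batyrev
hypersurfaces and for all complete intersections given by a nef partition of a smooth toric
variety. The Gromov-Witten invariants with two three-form insertions sum to a ratio of
explicit hypergeometric matrices. We prove that, in rational bases, the same ratio is the
three-form period matrix of the mirror whenever the mirror is smooth. For an orbifold mirror
the same holds block by block. Mirror symmetry is not assumed in the derivation.
\end{abstract}

\section{Introduction}

\noindent
Compactifications of type IIA string theory, M-theory and F-theory on a Calabi-Yau fourfold
$Y_4$ contain massless fields that descend from harmonic three-forms \cite{HLM,Grimm}. In
type IIA their couplings are fixed by two holomorphic matrices. The first is the period matrix
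$f_{lm}$, defined by requiring $\alpha_l+if_{lm}\beta^m$ to be of type $(2,1)$ for a real basis
$(\alpha_l,\beta^m)$ of three-forms. The second depends on the complexified K\"ahler class
$t=t^A\omega_A$ and classically equals $h_l{}^m=-it^AC_{Al}{}^m$. Greiner and Grimm
\cite{GG1,Greiner} argued that mirror symmetry exchanges the two. For the mirror $\hat Y_4$,
with flat complex structure coordinates $\hat z^A$, this predicts
\begin{equation}\label{linear}
 \hat f_{lm}\simeq-i\,\hat z^A\,C_{Al}{}^m\,,\qquad
 C_{Al}{}^m=\int_{Y_4}\omega_A\wedge\alpha_l\wedge\beta^m
\end{equation}
at large complex structure. For toric hypersurfaces they later reduced the three-form periods
to periods of Riemann surfaces, taking \eqref{linear} as a boundary condition \cite{GG2}. The
use of local mirror symmetry in this problem was suggested in \cite{thesis}.

The usual mirror theorems \cite{Givental,Iritani}, like the recent proof of the hyperplane
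conjecture \cite{Lee}, concern classes restricted from the ambient toric variety. They do not
apply to three-forms, which are never of this kind. The strongest result that does include odd
cohomology comes from homological mirror symmetry \cite{GPS,GHHPS,GS}. For a class of Batyrev
hypersurfaces and of generalized Greene-Plesser pairs it gives an isomorphism of formal
variations of Hodge structure over $\bbC((T))$. For these pairs the all-order exchange of $f$
and $h$ is therefore implicit, up to a complex change of frame. That result gives no formula
for either matrix and does not cover general complete intersections. It also leaves open the
real structure, which is needed to define $\re f$ and hence the kinetic terms.

The goal of this work is to settle these three points. We show that, in rational bases,
\begin{equation}\label{announce}
 \hat f_{lm}
 =-i\,\hat z^AC_{Al}{}^m-\frac{1}{2\pi}\sum_{d\neq0}
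   \langle\alpha_l,\beta^m\rangle_d\;e^{2\pi i\,d\cdot\hat z}
 =-i\Big(\bigoplus_\sigma \mathbf 1\otimes\Pi_\sigma^{-1}\tilde\Pi_\sigma\Big)_{lm}\,.
\end{equation}
Here $\langle\cdot,\cdot\rangle_d$ are the genus-zero Gromov-Witten invariants of $Y_4$, and
$\Pi_\sigma,\tilde\Pi_\sigma$ are hypergeometric matrices attached to certain faces $\sigma$
of the toric data. The statement holds for smooth Batyrev-Borisov pairs under one condition,
\eqref{S} below, which is automatic for hypersurfaces and for smooth ambient spaces. The main
new step is to show that the instanton sum of the compact fourfold is computed, face by face,
by non-compact toric Calabi-Yau spaces.

The argument is divided as follows. In section \ref{geometry} we split the cohomology of $Y_4$
into sectors labelled by faces. In section \ref{instantons} we sum the instantons in each
sector and compare with direct curve counts in two examples. In section \ref{mirror} we compute
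the rational periods of the mirror and arrive at \eqref{announce}. Section \ref{summary}
collects the results and states what remains open.

\section{On the geometry of complete intersections with three-form cohomology}
\label{geometry}

\noindent
In this section we introduce the fourfolds and decompose their cohomology. A decomposition of
this shape was proposed for stringy cohomology by Borisov and Mavlyutov \cite{BM} and equipped
with a hypergeometric connection by Borisov \cite{Borisov}; for hypersurfaces see also
\cite{Mav}. We need it to be induced by restriction maps, so that it can be compared with curve
counting. The use of intersection cohomology for such questions goes back to \cite{DL,BB2}.
Cohomology has rational coefficients, extended to $\bbC$ where necessary, and Tate twists are
suppressed.

Let $X$ be a projective simplicial toric variety of dimension $4+c$, regarded as an orbifold,
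with a nef partition $-K_X=L_1+\dots+L_c$. That is, the toric divisors are divided into $c$
groups whose sums $L_j$ are nef and Cartier. General sections $F_j$ of the $L_j$ cut out $Y_4$.
We assume that $Y_4$ is smooth, so that it avoids the orbifold locus, and has holonomy $SU(4)$.
Then $H^1(Y_4)=0$ and $H^3(Y_4)=H^{2,1}\oplus H^{1,2}$.

Set $E=\bigoplus_jL_j$. Let $\cX$ be the total space of $E^\vee$, with fibre coordinates $p_j$
and superpotential $W=\sum_jp_jF_j$. We denote the rays of the fan of $\cX$ by $v_i$ and their
divisors by $D_i$. These include the divisors $p_j=0$, of class $-L_j$. All $v_i$ have degree
one for a linear grading of the lattice, so $\sum_iD_i=0$. The fan subdivides a cone $K$, and
$W$ is a general combination of the degree-one monomials in the dual cone $K^*$. The
Batyrev-Borisov mirror $\hat Y_4$ is obtained by exchanging $K$ and $K^*$ \cite{BB1} and has
superpotential
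\begin{equation}
 \hat W=\sum_ia_i\,y^{v_i}\,.
\end{equation}

For a space $U$ on which $W$ is defined we write $H^*(U,W)=H^*(U,\{\re W<0\})$. The set
$\{\re W<0\}\subset\cX$ is a bundle of half-spaces over $X\setminus Y_4$. The Thom isomorphism
therefore gives
\begin{equation}\label{thom}
 H^m(Y_4)\cong H^{m+2c}(X,X\setminus Y_4)\cong H^{m+2c}(\cX,W)\,.
\end{equation}
Rescaling the $p_j$ retracts $\{\re W<0\}$ onto $\{W=-1\}$. Hence these groups carry mixed Hodge
structures, which are respected by \eqref{thom} and by the restriction maps below.

Each face $\sigma$ of $K$ has a dual face $\sigma^*$ of $K^*$, and their dimensions satisfy
$s+s^*=4+2c$. The faces label the torus orbits $T_\sigma$, of dimension $s^*$, in the affine
cone $\cX_0=\mathrm{Spec}\,H^0(\cX,\mathcal O)$. The map $\pi:\cX\to\cX_0$ is projective and $W$
descends to $\cX_0$. Over the affine chart around $T_\sigma$ the space $\cX$ is a product
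$T_\sigma\times X_\sigma$. Here $X_\sigma$ is the toric Calabi-Yau $s$-fold whose fan consists of
the cones lying in $\sigma$. The preimage $\pi^{-1}(T_\sigma)$ is the product of $T_\sigma$ with
a compact deformation retract of $X_\sigma$. Restriction to it defines
\begin{equation}
 \rho_\sigma:\ H^*(\cX,W)\longrightarrow H^*(T_\sigma,W)\otimes H^*(X_\sigma)\,.
\end{equation}

We single out a subspace of each factor. The first is
\begin{equation}
 A(\sigma)=\mathrm{im}\big(H^*_c(X_\sigma)\to H^*(X_\sigma)\big)\,,\qquad
 A^p(\sigma)=A(\sigma)\cap H^{2p}(X_\sigma)\,.
\end{equation}
Intersection of compact cycles gives a perfect symmetric pairing $(\cdot,\cdot)$ between $A^p$
and $A^{s-p}$. As for any semi-projective simplicial toric variety, $H^*(X_\sigma)$ is spanned
by the classes $D_\kappa=\prod_{v_i\in\kappa}D_i$ of the cones $\kappa$, and its dimension is
the number of maximal cones. We call $\kappa$ interior if it meets the relative interior of
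$\sigma$. The interior cones give the compact orbit closures, whose classes span
$H^*_c(X_\sigma)$.

For the second subspace, let $Z$ be the hypersurface $W=0$ in $T_\sigma/\bbC^*$. Let $\bar Z$ be
its smooth closure in a toric resolution $\bbP$ of the projective toric variety defined by
$\sigma^*$. The total space $\cX'$ of $\mathcal O_\bbP(-\bar Z)$ resolves the closure of
$T_\sigma$, and we set
\begin{equation}\label{defB}
 B(\sigma^*)=\mathrm{im}\big(H^{s^*-2}(\bar Z)\cong H^{s^*}(\cX',W)\to
 H^{s^*}(T_\sigma,W)\big)\,.
\end{equation}
For $s^*=0$ we put $B=\bbQ$, and for $s^*=1$ we have $B=0$. For $s^*\geq3$ this is the part of
lowest weight in $H^{s^*-2}(Z)$. For example, $s^*=3$ gives the one-forms on the Riemann surface
$\bar Z$.

Let us now determine the images of the $\rho_\sigma$. For a complex of sheaves $\cF$ on $\cX_0$
that is constructible with respect to the orbits, put
$\Phi(\cF)=R\Gamma(\cX_0,\{\re W<0\};\cF)$. Rescaling the $p_j$ contracts $\cX_0$ to its vertex,
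so $\Phi(\cF)$ is the stalk at the vertex of the vanishing cycles of $\cF$ along $W$. By
Bertini's theorem and homogeneity, $W$ has no critical point on any other orbit. The vanishing
cycles are thus supported at the vertex. Since taking vanishing cycles preserves perversity
\cite[\S10.3]{KS}, $\Phi$ is an exact functor from perverse sheaves to vector spaces, and
$H^m\Phi(\cF)=\Phi({}^pH^m\cF)$.

By the decomposition theorem \cite{BBD}, $R\pi_*\bbQ$ is a sum of shifted intersection complexes
$IC_\sigma$ of orbit closures. Their coefficients are constant because $\pi$ is a product over
each orbit. If $\jmath$ is the inclusion of $T_\sigma$, then $\rho_\sigma$ is obtained by
applying $\Phi$ to
\begin{equation}\label{adj}
 R\pi_*\bbQ\longrightarrow R\jmath_*\jmath^*R\pi_*\bbQ=R\jmath_*\bbQ\otimes H^*(X_\sigma)\,.
\end{equation}
The inclusion $\jmath$ is affine, so $R\jmath_*\bbQ[s^*]$ is perverse, and its only simple
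subobject is $IC_\sigma$. On perverse cohomology \eqref{adj} therefore embeds the summands
$IC_\sigma$ and annihilates all others.

It remains to identify the two factors of the image. The map
$H^*_c(X_\sigma)\to H^*(X_\sigma)$ is the natural map from $\jmath^!R\pi_*\bbQ$ to
$\jmath^*R\pi_*\bbQ$. It is an isomorphism on the summands $IC_\sigma$. On any other
intersection complex it vanishes in cohomology, since $\jmath^!$ lives in degrees above $-s^*$
and $\jmath^*$ in degrees below $-s^*$. The multiplicity space of $IC_\sigma$ is thus
$A(\sigma)$. Moreover, $IC_\sigma$ is the only summand of the direct image from $\cX'$ that is
non-zero on $T_\sigma$, so the image of $\Phi(IC_\sigma)$ is \eqref{defB}. Keeping track of
degrees, we obtain an isomorphism of Hodge structures
\begin{equation}\label{dec}
 \bigoplus_\sigma\rho_\sigma:\quad H^m(Y_4)\ \xrightarrow{\ \sim\ }
 \bigoplus_{\sigma,\ 2p=m+s-4}B(\sigma^*)\otimes A^p(\sigma)\,.
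\end{equation}
The argument did not use that $Y_4$ avoids the orbifold locus, so it also applies to orbifolds.

We will need the intersection form in terms of \eqref{dec}. By rescaling its boundary, extend a
relative cycle of $(\cX,\{\re W<0\})$ to a closed chain along which $\re W\to-\infty$. Such a
chain meets the image of a second one under $p\to-p$ in a compact set, which defines an
intersection number. A cycle in $Y_4$ corresponds to the disc bundle $p=-\bar F$ over it. This
meets $p=\bar F$ only along $Y_4$, transversally in the normal directions. Up to an overall sign
we thus recover the intersection form of $Y_4$. On the other hand, the transpose of
$\rho_\sigma$ produces product cycles in $\pi^{-1}(T_\sigma)$. These are disjoint for different
faces, and for the same face their intersection number in $T_\sigma\times X_\sigma$ factorizes.
Hence different sectors are orthogonal, and within one sector
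\begin{equation}\label{pairing}
 \int_{Y_4}(\eta\otimes u)\wedge(\eta'\otimes u')=\epsilon_\sigma(\eta,\eta')\,(u,u')
\end{equation}
for a non-degenerate rational form $\epsilon_\sigma$ on $B(\sigma^*)$. It is antisymmetric when
$s$ is odd.

Odd cohomology comes from faces of odd dimension $s=2k+1$. We call such a face a
\emph{three-form face} if $A(\sigma)$ and $B(\sigma^*)$ are both non-zero. Since $Y_4$ has odd
cohomology only in degrees three and five, \eqref{dec} forces
$A(\sigma)=A^k\oplus A^{k+1}$ for these faces. Summing over them,
\begin{equation}\label{odd}
 H^3(Y_4)=\bigoplus_\sigma B(\sigma^*)\otimes A^k(\sigma)\,,\qquad
 H^5(Y_4)=\bigoplus_\sigma B(\sigma^*)\otimes A^{k+1}(\sigma)\,.
\end{equation}
With $\dim A(\sigma)=2g_\sigma$ and $\dim B(\sigma^*)=2g^*_\sigma$ we have
$h^{2,1}(Y_4)=\sum_\sigma g_\sigma g^*_\sigma$. From now on we assume that
\begin{equation}\label{S}
 X_\sigma\ \text{is smooth for every odd-dimensional face $\sigma$ with}\ B(\sigma^*)\neq0\,.
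\end{equation}
This holds if $X$ is smooth. It also holds for every smooth hypersurface. In that case $s+s^*=6$
and only $s=3$ needs checking. The maximal cones in such a face define toric surfaces in $X$ on
which $-K_X$ is big. These surfaces meet $Y_4$, so the cones are smooth.

\section{Instanton corrections to the three-form couplings}\label{instantons}

\noindent
In this section we compute the quantum corrected matrix $h$. We take $t$ to be restricted from
$X$ and label curves by their class $d$ in $X$, with $d_i=D_i\cdot d$ and
$q^d=e^{2\pi i\,d\cdot t}$. Define $\bT:H^3(Y_4)\to H^5(Y_4)$ and $h$ by
\begin{equation}\label{defT}
 \int_{Y_4}\bT\gamma\wedge\gamma'=\int_{Y_4}t\wedge\gamma\wedge\gamma'
 +\frac1{2\pi i}\sum_{d\neq0}\langle\gamma,\gamma'\rangle_d\,q^d\,,\qquad
 h_l{}^m=-i\int_{Y_4}\bT\alpha_l\wedge\beta^m\,.
\end{equation}
By the divisor equation, $\partial\bT/\partial t^A$ is the quantum product with $\omega_A$. Thus
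$h$ is the potential for the A-model couplings whose classical values are $C_{Al}{}^m$.

The algebraic coordinates $\xi$ are defined by
\begin{equation}
 \log\xi=\sum_iD_i\log a_i+\pi i\,c_1(E)\,,\qquad
 \xi^d=(-1)^{c_1(E)\cdot d}\,a^d\,,\qquad a^d=\prod_ia_i^{d_i}\,.
\end{equation}
They are related to $t$ by the usual mirror map \cite{Givental},
$2\pi i\,t=\log\xi+I_1/I_0$, where
\begin{equation}\label{Ifn}
 I_0+\frac{I_1}{\hbar}+\dots=\sum_d\xi^d\,\prod_j\prod_{m=1}^{L_j\cdot d}(L_j+m\hbar)\;
 {\prod_i}'\,\frac{\prod_{m\leq0}(D_i+m\hbar)}{\prod_{m\leq d_i}(D_i+m\hbar)}\,.
\end{equation}
The sum runs over the integral classes of the Mori cone, and the primed product over the toric
divisors of $X$. We evaluate $\bT$ in four steps.

The first step replaces stable maps by stable quasimaps \cite{CK,CCK}. A stable genus-zero
quasimap with two marked points has as its domain a chain $C$ of rational curves, with the
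points $x_1,x_2$ on the two ends. Zhou's wall-crossing theorem \cite{Zhou} holds for arbitrary
insertions. It states that quasimap invariants with at least two marked points equal
Gromov-Witten invariants with any number $n$ of further insertions, weighted by $1/n!$. For a
Calabi-Yau target the inserted class is $I_1-(I_0-1)\psi$. The theorem requires the affine cone
$F_1=\dots=F_c=0$ to be a local complete intersection. This is the case, because the $F_j$
specialize to square-free monomials in disjoint sets of variables. The dilaton equation turns
the extra insertions into insertions of $I_1/I_0$, and the divisor equation then turns $\xi^d$
into $q^d$. In degree zero only the term $\int(I_1/I_0)\wedge\gamma\wedge\gamma'$ survives.
Therefore
\begin{equation}\label{step1}
 2\pi i\,\bT=\log\xi+\sum_{d\neq0}\xi^d\,G_d^{Y}\,,\qquad
 G^Y_d\gamma=\ev_{2*}\big(\ev_1^*\gamma\cap[Q_{0,2}(Y_4,d)]^\vir\big)\,.
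\end{equation}

The second step passes from $Y_4$ to $\cX$. Let $Q$ and $\cQ$ be the spaces of two-pointed
quasimaps of class $d$ to $X$ and to $\cX$, with no orbifold structure at $x_1,x_2$. The
evaluation maps of $\cQ$ are proper. They agree after composition with $\pi$, because functions
on $C$ are constant. In particular $W\circ\ev_1=W\circ\ev_2$, so the formula in \eqref{step1}
also defines an operator $G^\cX_d$ on $H^*(\cX,W)$. We compare it with $G^Y_d$. For ambient
insertions such a comparison is due to Heath and Shoemaker \cite{HS}; we need it for all
classes.

Let $E_C$ be the pull-back of $E$ to $C$. It descends to the coarse curve, since the $L_j$ are
Cartier. Its summands have non-negative degree on each component, since the $L_j$ are
base-point free. Hence $H^1(C,E_C(-x_1))=0$, and
\begin{equation}
 \cV=H^0(C,E_C(-x_1))
\end{equation}
is a vector bundle on $Q$ of rank $c_1(E)\cdot d$. Evaluation at $x_2$ gives a map
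$\phi:\cV\to\ev_2^*E$. On a chain, $\omega_C(x_1+x_2)$ is trivialized by the residue at $x_2$.
Serre duality then gives $H^1(C,E_C^\vee(-x_2))=\cV^\vee$ and $H^0(C,E_C^\vee(-x_2))=0$. It
follows that the cohomology of $E_C^\vee$ is computed by the complex
$\phi^\vee:\ev_2^*E^\vee\to\cV^\vee$.

Both moduli spaces are now zero loci. The space $\cQ$ is cut out of the total space of
$\ev_2^*E^\vee$ by the section $\phi^\vee(p)$ of $\cV^\vee$. The space $Q_{0,2}(Y_4,d)$ is cut
out of $Q_1=\ev_1^{-1}(Y_4)\subset Q$ by the section $F_C$ of $\cV$ obtained by pulling back
$F=(F_j)$. By functoriality of virtual classes \cite{KKP,Manolache}, both virtual classes are
obtained from $[Q]^\vir$ by the corresponding localized Euler classes.

Let $P$ be the total space of $\ev_2^*E^\vee$ over $Q_1$. It maps properly to $\cX$ through the
second marked point. Regard $\gamma\in H^*(Y_4)$ as an element of $H^*(X,X\setminus Y_4)$, so
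that $\ev_1^*\gamma\cap[Q]^\vir$ is a homology class on $Q_1$. Call its pull-back to $P$
$\tilde\gamma$. Under \eqref{thom}, the classes $G^Y_d\gamma$ and $G^\cX_d\gamma$ are the
push-forwards to $\{\re W\geq0\}\subset\cX$ of
\begin{equation}\label{euler}
 e(\cV,F_C)\cap\tilde\gamma\qquad\text{and}\qquad
 e(\cV^\vee,\phi^\vee(p))\cap\tilde\gamma\,,
\end{equation}
respectively. The two sections are related by the identity
\begin{equation}
 \langle\phi^\vee(p),F_C\rangle=\langle p,F_C(x_2)\rangle=W\,.
\end{equation}
Identify $\cV^\vee$ with $\cV$ by a Hermitian metric. On $\{\re W<0\}$ the sections $F_C$ and
$-\phi^\vee(p)$ then have positive real inner product, so the straight homotopy between them
has no zeros there. They consequently have the same Euler class in $H^*(P,W)$. The
identification is antilinear and changes the orientation by $(-1)^{\mathrm{rk}\,\cV}$. We
conclude that
\begin{equation}\label{step2}
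 G^Y_d=(-1)^{c_1(E)\cdot d}\,G^\cX_d\,,\qquad\text{that is,}\qquad
 \xi^d\,G^Y_d=a^d\,G^\cX_d\,.
\end{equation}

The third step restricts to the faces. The operator $G^\cX_d$ is convolution with a cycle on
$\cX\times_{\cX_0}\cX$. It is therefore obtained by applying $\Phi$ to a morphism
$R\pi_*\bbQ\to R\pi_*\bbQ[2]$ \cite[\S8.6]{CG}. Correspondences of this kind are used for quiver
varieties with potential in \cite{COZZ}. A morphism of sheaves commutes with \eqref{adj}, so it
suffices to know it over the chart around $T_\sigma$. This chart is the locus where an invariant
monomial is non-zero, and the monomial contains exactly the homogeneous coordinates with
$v_i\notin\sigma$. The monomial is constant along a quasimap. Over the chart these coordinates
thus vanish nowhere on $C$, not even at base points. So $\cQ$ is empty there unless $d_i=0$ for
all $v_i\notin\sigma$. In that case it equals $T_\sigma\times Q_{0,2}(X_\sigma,d)$, with the
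product virtual class because $H^1(C,\mathcal O)=0$. Let $G^\sigma_d$ be the two-point operator
of $X_\sigma$. Together with \eqref{step1} and \eqref{step2} we have found
\begin{equation}\label{step3}
 \rho_\sigma\circ\bT=(1\otimes\bT_\sigma)\circ\rho_\sigma\,,\qquad
 2\pi i\,\bT_\sigma=\log\xi+\sum_{0\neq d\in H_2(X_\sigma)}a^d\,G^\sigma_d\,.
\end{equation}
By \eqref{dec} this determines $\bT$. The $D_i$ with $v_i\notin\sigma$ restrict to zero on
$X_\sigma$, so $\bT_\sigma$ involves only the $a_i$ of the face.

The fourth step evaluates $\bT_\sigma$. For any face and any lattice point $n\in\sigma$
consider the $H^*(X_\sigma)$-valued series of \cite{Stienstra,BH},
\begin{equation}\label{series}
 \varpi_n=e^{\log\xi}\sum_{\substack{\ell_i\in\mathbb Z\\ \sum\ell_iv_i=-n}}\
 \prod_{v_i\in\sigma}a_i^{\ell_i}\,\frac{\Gamma(1+D_i)}{\Gamma(1+\ell_i+D_i)}\,,
\end{equation}
which converge near the large volume point. For every linear function $\chi$ on the lattice we
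have $\sum_i\chi(v_i)D_i=0$, and term by term one finds
\begin{equation}\label{gkz}
 \partial_{a_i}\varpi_n=\varpi_{n+v_i}\,,\qquad
 \chi(n)\,\varpi_n+\sum_i\chi(v_i)\,a_i\,\varpi_{n+v_i}=0\,.
\end{equation}
Each term of \eqref{series} contains the factor $\prod_{\ell_i<0}D_i$, which vanishes unless
these rays span a cone. If $n$ is interior, $\sum\ell_iv_i=-n$ shows that this cone is interior.
In that case $\varpi_n$ lies in $A(\sigma)$ and has a natural lift
$\varpi^c_n\in H^*_c(X_\sigma)$. For a cone $\kappa$ and $n=\sum_{v_i\in\kappa}v_i$ we have
\begin{equation}\label{leading}
 \varpi_n=e^{\log\xi}\prod_{v_i\in\kappa}a_i^{-1}\,\big(D_\kappa+\dots\big)\,.
\end{equation}
The omitted terms carry monomials $a^d$ with $d\neq0$ whose negative entries lie in a cone. Such
$d$ belong to the Mori cone, so these terms vanish at large volume.

Now let $\sigma$ be a three-form face. Choose interior $k$-dimensional cones $\kappa_\mu$,
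$\mu=1,\dots,g_\sigma$, such that $u_\mu=D_{\kappa_\mu}$ is a basis of $A^k(\sigma)$. Let
$u^\mu$ be the dual basis of $A^{k+1}(\sigma)$ and let $n_\mu$ be the sum of the rays of
$\kappa_\mu$. We define $g_\sigma\times g_\sigma$ matrices by
\begin{equation}\label{tau}
 \varpi_{n_\mu}=(\Pi_\sigma)_\mu{}^\nu\,u_\nu+2\pi i\,(\tilde\Pi_\sigma)_{\mu\nu}\,u^\nu\,,
 \qquad\tau_\sigma=\Pi_\sigma^{-1}\tilde\Pi_\sigma\,.
\end{equation}
The matrix $\Pi_\sigma$ is invertible by \eqref{leading}.

We use the mirror theorem for the smooth toric variety $X_\sigma$ in its quasimap form
\cite{Givental,CK}. It concerns the generating operator of two-point descendant invariants,
\begin{equation}
 \cS=e^{\log\xi/\hbar}\Big(1+\hbar^{-1}\sum_{d\neq0}a^dG^\sigma_d+O(\hbar^{-2})\Big)
 =1+\frac{2\pi i}{\hbar}\,\bT_\sigma+O(\hbar^{-2})\,.
\end{equation}
The theorem says that $\cS(1)$ is $\varpi_0$ with every divisor class divided by $\hbar$, and
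that $\cS^{-1}\hbar\,\partial_{a_i}\cS$ is independent of $\hbar$, being a quantum product. Apply
$\prod_{v_i\in\kappa_\mu}\hbar\,\partial_{a_i}$ to $\cS(1)$. The result has the form $\cS(U_\mu)$
with $U_\mu$ polynomial in $\hbar$. By \eqref{gkz} and \eqref{tau} it also equals
$\Pi_\mu{}^\nu u_\nu+2\pi i\,\hbar^{-1}\tilde\Pi_{\mu\nu}u^\nu$. The non-negative powers of
$\hbar$ give $U_\mu=\Pi_\mu{}^\nu u_\nu$. The coefficient of $\hbar^{-1}$ then gives
$\bT_\sigma u_\mu=(\tau_\sigma)_{\mu\nu}u^\nu$.

Finally, choose a rational symplectic basis $(\eta_r,\eta^r)$ of each $B(\sigma^*)$ and set
\begin{equation}\label{basis}
 \alpha_l=\eta_r\otimes u_\mu\,,\qquad\beta^l=\eta^r\otimes u_\mu\,,\qquad l=(\sigma,r,\mu)\,.
\end{equation}
By \eqref{pairing} and \eqref{step3}, the couplings between two $\alpha$'s or two $\beta$'s
vanish to all orders, and
\begin{equation}\label{hexact}
 h=-i\bigoplus_\sigma\mathbf 1_{g^*_\sigma}\otimes\tau_\sigma\,.
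\end{equation}
This determines all invariants $\langle\gamma,\gamma'\rangle_d$ with three-form insertions. It
also shows that \eqref{defT} converges at large volume.

Let us test \eqref{hexact} in two examples. Both have a single three-form face, with
$X_\sigma$ the canonical bundle of $\bbP^2$. If $H$ is the hyperplane class and $d$ the class of
a line, \eqref{series} gives $2\pi i\,\bT_\sigma=\big(\log\xi^d+\Lambda(-a^d)\big)H$, where
\begin{equation}
 \Lambda(x)=\frac{\sum_{n\geq1}\frac{(3n)!}{n!^3}\,x^n\sum_{m=n+1}^{3n}\frac3m}
 {\sum_{n\geq0}\frac{(3n)!}{n!^3}\,x^n}=15x+\frac{333}{2}x^2+\dots\,.
\end{equation}

The first example is the intersection of divisors of degrees $(3,0)$ and $(2,3)$ in
$\bbP^4\times\bbP^2$. It is a genus-one fibration over a cubic threefold $V$. Its five
$(2,1)$-forms are pulled back from $V$, so they are not of the type studied in \cite{GG2}. From
\eqref{Ifn},
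\begin{align}
 \log q_1&=\log\xi_1+42\xi_1+22\xi_2+\dots\,,\nonumber\\
 \log q_2&=\log\xi_2+\Lambda(\xi_2)+54\xi_1+2727\xi_1^2+2268\xi_1\xi_2+\dots\,,
\end{align}
and therefore
\begin{equation}
 2\pi i\,\bT=\big(\log\xi_2+\Lambda(\xi_2)\big)H_2
 =\big(\log q_2-54q_1-459q_1^2-1080q_1q_2+\dots\big)H_2\,.
\end{equation}
The first coefficient can be found directly. A curve of class $(1,0)$ is a line in $V$ times a
point of $\bbP^2$. The second equation imposes the Euler class of
$\mathrm{Sym}^2S^\vee\otimes\mathcal O(3)$, with $S$ the tautological bundle of the line.
Integrating over $\bbP^2$ leaves $27c_1(S^\vee)$, so
$\langle\gamma,\gamma'\rangle_{(1,0)}=27\langle H_1^2,\gamma,\gamma'\rangle^V_1$. Six lines pass
through a general point of $V$, so $H_1\star H_1=H_1^2+6q$ in its quantum cohomology. For degree
reasons $H_1\star\gamma=0$, and hence $H_1^2\star\gamma=-6q\gamma$. The invariant is
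$-162\int_V\gamma\wedge\gamma'=-54\int_{Y_4}H_2\wedge\gamma\wedge\gamma'$, as required.

The second example is the resolved hypersurface of degree twelve in $\bbP^5_{1,1,1,3,3,3}$. The
toric divisors are three of class $H_1$, three of class $H_2$ and one of class $H_2-3H_1$. The
last one meets $Y_4$ in $\Sigma\times\bbP^2$, with $\Sigma$ a plane quartic. The three-forms
$\gamma$ are Gysin images of one-forms $\eta$ on $\Sigma$, and
$\int H_1\wedge\gamma\wedge\gamma'=-3\int_\Sigma\eta\wedge\eta'$. Here
\begin{align}
 \log q_1&=\log\xi_1-6\xi_1+72\xi_2+45\xi_1^2+216\xi_1\xi_2+9612\xi_2^2+\dots\,,\nonumber\\
 \log q_2&=\log\xi_2+2\xi_1+104\xi_2+\dots\,,
\end{align}
and $2\pi i\,\bT=\big(\log\xi_1+\Lambda(-\xi_1)\big)H_1$ becomes
\begin{equation}
 2\pi i\,\bT=\Big(\log q_1-9q_1-72q_2+\frac{135}2q_1^2+576q_1q_2-2124q_2^2+\dots\Big)H_1\,.
\end{equation}
The coefficient of $q_1^n$ should be $-3n^2N_n$, where $N_1=3$ and $N_2=-45/8$ are the
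invariants of local $\bbP^2$ \cite{CKYZ}, and it is. The curves of class $(0,1)$ are the lines
in the quartic K3 fibres of $Y_4\to\bbP^2$. Each meets $\Sigma\times\bbP^2$ once. Those over a
given point of $\Sigma$ are cut out of a divisor of class $H_2$ by equations of classes
$H_2,2H_2,3H_2,4H_2$. Their number is $24\int_XH_2^5=216$, which gives the coefficient
$216/(-3)=-72$. Note that these curves do not lie in the local geometry. They enter
\eqref{hexact} only through the mirror map of the compact fourfold.

\section{Mirror symmetry to all orders at large complex structure}\label{mirror}

\noindent
In this section we show that \eqref{hexact} is the period matrix of $\hat Y_4$. Applied to the
mirror, \eqref{dec} gives
\begin{equation}\label{decmirror}
 H^3(\hat Y_4)=\bigoplus_{s\ \mathrm{odd}}B(\sigma)\otimes A^{(s^*-1)/2}(\sigma^*)\,.
\end{equation}
This isomorphism is rational and flat in the $a_i$, because it is induced by restriction maps.
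The second factors are constant, so we only have to find the periods of $B(\sigma)$. This is a
problem of local mirror symmetry. Over $\bbC$ its solution is due to Batyrev and Stienstra
\cite{Batyrev,Stienstra}. The rational structure is an instance of Hosono's conjecture, treated
with the positive real cycle in \cite{Iritani,Han}. We derive the form that we need.

Let $s\geq3$; for $s=1$ both $A(\sigma)$ and $B(\sigma)$ vanish. Let $\hat T$ be the
$s$-dimensional orbit on which $\hat W$ restricts to $\sum_{v_i\in\sigma}a_iy^{v_i}$. We use the
notation $Z\subset\bar Z\subset\bbP$ of \eqref{defB} for this orbit. The forms
\begin{equation}
 \Omega_n=y^n\,e^{\hat W}\,d\log y_1\wedge\dots\wedge d\log y_s\,,\qquad n\in\sigma\,,
\end{equation}
define classes in $H^s(\hat T,\hat W)$, with Gauss-Manin derivatives
$\nabla_{a_i}\Omega_n=\Omega_{n+v_i}$. We use the following results of \cite{Batyrev}, see also
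\cite{Stienstra}. The dimension of $H^s(\hat T,\hat W)\cong H^{s-1}(\hat T/\bbC^*,Z)$ is the
normalized volume $\Vol(\sigma)$ of the degree-one slice of $\sigma$. The $\Omega_n$ span this
space, subject only to the linear relations in \eqref{gkz}. Those with interior $n$ span
$B(\sigma)$, and such an $\Omega_n$ lies in the step $F^{s-1-\deg n}$ of the Hodge filtration of
$H^{s-2}(Z)$.

It follows from \eqref{gkz} that $\Omega_n\mapsto\varpi_n$ is a well-defined flat map to
$H^*(X_\sigma,\bbC)$. By \eqref{leading} it is surjective and maps $B(\sigma)$ onto $A(\sigma)$.
If $X_\sigma$ is smooth, then $\dim H^*(X_\sigma)=\Vol(\sigma)$ and the map is an isomorphism.
Hence
\begin{equation}\label{ineq}
 \dim A(\sigma)\leq\dim B(\sigma)\,,\qquad\text{with equality if $X_\sigma$ is smooth.}
\end{equation}
The same reasoning applies to the faces of $K^*$.

We turn to the rational structure for a three-form face. Let $n$ be interior. Integrating
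$\Omega_n$ along the scaling direction gives the form $\theta_n$ that equals
$(\deg n-1)!\,y^n(-\hat W)^{-\deg n}$ times the invariant volume form of $\hat T/\bbC^*$. It is
holomorphic on $\bbP\setminus\bar Z$ and defines a class in
\begin{equation}
 R=H^{s-1}(\bbP\setminus\bar Z,\ \partial\bbP\setminus\bar Z)\,,
\end{equation}
where $\partial\bbP$ is the toric boundary. The group $R$ is Poincar\'e dual to
$H^{s-1}(\hat T/\bbC^*,Z)$, so it has dimension $\Vol(\sigma)$. Restriction to
$\{\hat W=-1\}\cong(\hat T/\bbC^*)\setminus Z$, followed by the coboundary, is a rational map
$R\to H^s(\hat T,\hat W)$ that sends $\theta_n$ to $\Omega_n$. When all $a_i$ are negative, the
closure of the positive real locus in $\bbP$ avoids $\bar Z$ and is a rational cycle for $R$.
The period of $\theta_n$ over it is $\cJ(n)$, where
\begin{equation}
 \cJ(\lambda)=\int_{\mathbb R_{>0}^s}y^\lambda\,e^{\hat W}\,d^s\log y\,,\qquad
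 \re\lambda\ \text{in the interior of}\ \sigma\,.
\end{equation}

To evaluate this integral, attach to each maximal cone $\kappa$ the series
\begin{equation}
 \cJ_\kappa(\lambda)=\sum_{\ell_j\geq0}\ \prod_{v_j\notin\kappa}\frac{a_j^{\ell_j}}{\ell_j!}
 \prod_{v_i\in\kappa}\Gamma(w_i)\,|a_i|^{-w_i}\,,\qquad
 \sum_{v_i\in\kappa}w_iv_i=\lambda+\sum_{v_j\notin\kappa}\ell_jv_j\,.
\end{equation}
The function $\cJ$ solves the GKZ system with parameter $-\lambda$. For generic $\lambda$ the
$\cJ_\kappa$ are a basis of its solutions \cite{GKZ}. So $\cJ=\sum_\kappa b_\kappa\cJ_\kappa$
with $b_\kappa$ meromorphic in $\lambda$. Take $\lambda$ real and generic inside $\kappa$, and
put $|a_i|=\varepsilon^{\varphi(v_i)}$ for a strictly convex piecewise linear function
$\varphi$ vanishing on $\kappa$. As $\varepsilon\to0$, both $\cJ$ and $\cJ_\kappa$ tend to the
first term of $\cJ_\kappa$, the former by monotone convergence. Any other $\cJ_{\kappa'}$ is of
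order $\varepsilon^{-\varphi'(\lambda)}$, with $\varphi'$ the linear extension of
$\varphi|_{\kappa'}$. It tends to zero because convexity gives $\varphi'(\lambda)<0$. Thus
$b_\kappa=1$ for these $\lambda$, and hence identically.

Now set $\lambda=n+\zeta$. Then $w_i=-\ell_i-D_i$, where $\sum\ell_iv_i=-n$ and $D_i$ stands for
the equivariant weight at the fixed point $\kappa$, defined by
$\sum_{v_i\in\kappa}D_iv_i=-\zeta$. The reflection formula gives
\begin{equation}
 \Gamma(-\ell_i-D_i)=(-1)^{\ell_i}\,\frac{\Gamma(1-D_i)}{-D_i}\,
 \frac{\Gamma(1+D_i)}{\Gamma(1+\ell_i+D_i)}\,.
\end{equation}
For each $\ell$, the sum over $\kappa$ is therefore the fixed point formula for an integral over
the compact orbit closure $\bigcap_{\ell_i<0}D_i$. Letting $\zeta\to0$ we find
\begin{equation}\label{positive}
 \cJ(n)=(-1)^s\int_{X_\sigma}e^{-\pi i\,c_1(E)}\prod_i\Gamma(1-D_i)\ \varpi^c_n\,.
\end{equation}

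Rotating the phases of the $a_i$ by multiples of $2\pi$ produces further rational cycles. It
inserts $e^{2\pi iD}$ into \eqref{positive}, for any integral divisor $D$. Divisors generate
$H^*(X_\sigma)$. Taking rational combinations, we can thus replace $e^{-\pi i\,c_1(E)}$ by
$(2\pi i)^pu$ for any $u\in H^{2p}(X_\sigma,\bbQ)$. As in \eqref{leading}, the $\varpi^c_n$ span
$H^*_c(X_\sigma)$, so the matrix of these periods has rank $\Vol(\sigma)$. Consequently the
$\theta_n$ span $R$, and $R\to B(\sigma)$ is a rational surjection.

Choose in particular $u=u^\nu$ and $u=u_\nu$. The class $\prod_i\Gamma(1-D_i)$ has no term of
degree two, since $\sum_iD_i=0$, so it acts trivially on $A^k\oplus A^{k+1}$. The resulting
periods depend only on $\varpi_n$ and hence descend to rational functionals on $B(\sigma)$. They
form a basis of its dual, because $\Omega_n\mapsto\varpi_n$ identifies $B(\sigma)$ with
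$A(\sigma)$ over $\bbC$. Up to the common factor $-(2\pi i)^{k+1}$, their values on
$\Omega_{n_\mu}$ are $\Pi_\mu{}^\nu$ and $\tilde\Pi_{\mu\nu}$. The $g_\sigma$ independent classes
$\Omega_{n_\mu}$ lie in $F^kB(\sigma)$. This space has dimension $g_\sigma$, since $B(\sigma)$
has weight $2k-1$. In the flat rational basis $(e_\mu,e^\mu)$ dual to our functionals we thus
have
\begin{equation}\label{hodge}
 F^kB(\sigma)=\mathrm{span}\,\big\{\,e_\mu+(\tau_\sigma)_{\mu\nu}\,e^\nu\,\big\}\,.
\end{equation}

It remains to count multiplicities in \eqref{decmirror}. Suppose a face contributes. Then
$A(\sigma^*)\neq0$, so $B(\sigma^*)\neq0$ by \eqref{ineq}. By \eqref{S} the space $X_\sigma$ is
smooth, so $\dim A(\sigma)=\dim B(\sigma)\neq0$. Hence $\sigma$ is a three-form face. By the
duality on $A(\sigma^*)$ and \eqref{ineq}, its multiplicity satisfies
\begin{equation}
 m_\sigma=\dim A^{(s^*-1)/2}(\sigma^*)\leq\tfrac12\dim A(\sigma^*)\leq g^*_\sigma\,.
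\end{equation}
Pick a rational basis $\hat u_r$ of $A^{(s^*-1)/2}(\sigma^*)$ and set
$\hat\alpha_l=e_\mu\otimes\hat u_r$ and $\hat\beta^l=e^\mu\otimes\hat u_r$. By \eqref{hodge},
$H^{2,1}(\hat Y_4)$ is spanned by $\hat\alpha_l+i\hat f_{lm}\hat\beta^m$ with
\begin{equation}\label{fexact}
 \hat f=-i\bigoplus_\sigma\mathbf 1_{m_\sigma}\otimes\tau_\sigma\,.
\end{equation}
This holds even if $\hat Y_4$ is an orbifold. If $\hat Y_4$ is smooth, then
$h^{2,1}(\hat Y_4)=h^{2,1}(Y_4)$ by \cite{BB2}. This reads
$\sum m_\sigma g_\sigma=\sum g^*_\sigma g_\sigma$ and forces $m_\sigma=g^*_\sigma$ for every face.

The basis just constructed is of the kind used in \cite{GG1,Greiner}. The logarithm $N$ of the
monodromy associated with an ample class acts on $B(\sigma)\cong A(\sigma)$ as multiplication by
that class. So $N^2=0$, and by the hard Lefschetz theorem on $Y_4$ the $\hat\beta^l$ span the
image of $N$. Monodromy invariance then gives
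$\int\hat\omega\wedge\hat\beta^l\wedge\hat\beta^m=0$ for every toric divisor class $\hat\omega$.

We can now compare \eqref{fexact} with \eqref{hexact} and \eqref{defT}. The flat coordinates of
$\hat Y_4$ are given by the mirror map, $\hat z^A=t^A(\xi)$. For every smooth Batyrev-Borisov
pair of Calabi-Yau fourfolds satisfying \eqref{S}, in the rational bases constructed above,
\begin{equation}\label{main}
 \boxed{\ \hat f_{lm}(\hat z)
 =-i\,\hat z^AC_{Al}{}^m-\frac1{2\pi}\sum_{d\neq0}\langle\alpha_l,\beta^m\rangle_d\;
 e^{2\pi i\,d\cdot\hat z}
 =-i\Big(\bigoplus_\sigma\mathbf 1_{g^*_\sigma}\otimes
 \Pi_\sigma^{-1}\tilde\Pi_\sigma\Big)_{lm}\ }
\end{equation}
as an identity of convergent series near the large complex structure point. This is the main
result of this work. Its first term proves the prediction \eqref{linear}. It also shows that in
these bases there is no constant term and no correction by inverse powers of $\hat z$, both of
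which were left open in the expansion given in \cite{GG2}.

\section{Summary and Outlook}\label{summary}

\noindent
We decomposed the three-form cohomology of a Calabi-Yau complete intersection into sectors
$B(\sigma^*)\otimes A(\sigma)$. The complex structure acts on the first factor and the K\"ahler
structure on the second. Quasimaps reduce the instanton sum in each sector to that of the toric
Calabi-Yau space $X_\sigma$, which gives the closed formula \eqref{hexact}. On the mirror the
two factors change places, and the same hypergeometric matrices appear as rational periods. The
linear relation \eqref{linear} is thereby replaced by the exact identity \eqref{main}. If
\eqref{S} also holds on the mirror, exchanging the two fourfolds gives $f=\hat h$ in the same
way.

Formula \eqref{hexact} makes no assumption on the mirror. It applies, for instance, to every
Calabi-Yau fourfold that is a complete intersection in a product of projective spaces. The
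derivations of \eqref{dec} and \eqref{step3} use neither the dimension nor the degree of the
forms. For a smooth nef-partition Calabi-Yau manifold of any dimension, they reduce the quantum
product with toric divisors on the full cohomology to a computation on the spaces $X_\sigma$.

Several questions are not answered here. We have varied only the toric K\"ahler moduli and their
mirror polynomial deformations. Our bases are rational, so the intermediate Jacobian is
determined only up to isogeny. Complete intersections that violate \eqref{S} would require the
twisted sectors of $X_\sigma$. Finally, we have computed the holomorphic couplings of the
topological theories. It is natural to expect that the type IIA kinetic terms are obtained by
inserting them into the metric $-\frac12(\re f)^{-1}\re h$ of \cite{GG1,Greiner}, but we have
not derived this from the physical string.

\begin{thebibliography}{99}\small

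\bibitem{HLM} M.~Haack, J.~Louis and M.~Marquart, \emph{Type IIA and heterotic string vacua in
$D=2$}, hep-th/0011075.

\bibitem{Grimm} T.~W.~Grimm, \emph{The $N=1$ effective action of F-theory compactifications},
arXiv:1008.4133.

\bibitem{GG1} S.~Greiner and T.~W.~Grimm, \emph{On mirror symmetry for Calabi-Yau fourfolds with
three-form cohomology}, arXiv:1512.04859.

\bibitem{Greiner} S.~Greiner, \emph{On mirror symmetry for Calabi-Yau fourfolds with three-form
cohomology}, arXiv:1704.07658.

\bibitem{GG2} S.~Greiner and T.~W.~Grimm, \emph{Three-form periods on Calabi-Yau fourfolds:
toric hypersurfaces and F-theory applications}, arXiv:1702.03217.

\bibitem{thesis} S.~Greiner, \emph{Aspects of Calabi-Yau fourfold compactifications},
arXiv:1809.09407.

\bibitem{Givental} A.~Givental, \emph{A mirror theorem for toric complete intersections},
alg-geom/9701016.

\bibitem{Iritani} H.~Iritani, \emph{Quantum cohomology and periods}, arXiv:1101.4512.

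\bibitem{Lee} T.-J.~Lee, \emph{On the hyperplane conjecture}, arXiv:2610.26186.

\bibitem{GPS} S.~Ganatra, T.~Perutz and N.~Sheridan, \emph{Mirror symmetry: from categories to
curve counts}, arXiv:1510.03839.

\bibitem{GHHPS} S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano and N.~Sheridan,
\emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.

\bibitem{GS} S.~Ganatra and N.~Sheridan, \emph{The cyclic open-closed map and variations of
Hodge structures}, arXiv:2511.04498.

\bibitem{BM} L.~Borisov and A.~Mavlyutov, \emph{String cohomology of Calabi-Yau hypersurfaces
via mirror symmetry}, math/0109096.

\bibitem{Borisov} L.~Borisov, \emph{On stringy cohomology spaces}, arXiv:1205.5463.

\bibitem{Mav} A.~Mavlyutov, \emph{The Hodge structure of semiample hypersurfaces and a
generalization of the monomial-divisor mirror map}, math/0012208.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Weights of exponential sums, intersection cohomology,
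and Newton polyhedra}, Invent.\ Math.\ \textbf{106} (1991) 275.

\bibitem{BB2} V.~Batyrev and L.~Borisov, \emph{Mirror duality and string-theoretic Hodge
numbers}, Invent.\ Math.\ \textbf{126} (1996) 183.

\bibitem{BB1} V.~Batyrev and L.~Borisov, \emph{Dual cones and mirror symmetry for generalized
Calabi-Yau manifolds}, alg-geom/9402002.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer (1990).

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque
\textbf{100} (1982).

\bibitem{CK} I.~Ciocan-Fontanine and B.~Kim, \emph{Wall-crossing in genus zero quasimap theory
and mirror maps}, arXiv:1304.7056.

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory},
arXiv:1405.7160.

\bibitem{Zhou} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, arXiv:1911.02745.

\bibitem{HS} L.~Heath and M.~Shoemaker, \emph{Quantum Serre duality for quasimaps},
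arXiv:2107.05751.

\bibitem{KKP} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in intersection theory and a
conjecture of Cox, Katz, and Lee}, J.\ Pure Appl.\ Algebra \textbf{179} (2003) 127.

\bibitem{Manolache} C.~Manolache, \emph{Virtual pull-backs}, J.\ Algebraic Geom.\ \textbf{21}
(2012) 201.

\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation Theory and Complex Geometry},
Birkh\"auser (1997).

\bibitem{COZZ} Y.~Cao, A.~Okounkov, Y.~Zhou and Z.~Zhou, \emph{Shifted quantum groups via
critical stable envelopes}, arXiv:2601.01518.

\bibitem{Stienstra} J.~Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry},
alg-geom/9711002.

\bibitem{BH} L.~Borisov and R.~P.~Horja, \emph{On the better behaved version of the GKZ
hypergeometric system}, Math.\ Ann.\ \textbf{357} (2013) 585.

\bibitem{CKYZ} T.-M.~Chiang, A.~Klemm, S.-T.~Yau and E.~Zaslow, \emph{Local mirror symmetry:
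calculations and interpretations}, hep-th/9903053.

\bibitem{Batyrev} V.~Batyrev, \emph{Variations of the mixed Hodge structure of affine
hypersurfaces in algebraic tori}, Duke Math.\ J.\ \textbf{69} (1993) 349.

\bibitem{Han} Z.~Han, \emph{Central charges in local mirror symmetry via hypergeometric
duality}, arXiv:2404.16258.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky, \emph{Hypergeometric functions and
toral manifolds}, Funct.\ Anal.\ Appl.\ \textbf{23} (1989) 94.

\end{thebibliography}

\end{document}
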